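\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cX}[1]{\overline{X}{}^{#1}}
\newcommand{\cZ}[1]{\overline{Z}{}^{#1}}
\newcommand{\cW}[1]{\overline{W}{}^{#1}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\bq}{\mathbf{q}}
\newcommand{\bt}{\boldsymbol{\theta}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ii}{\mathrm{i}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\sign}{sign}

\begin{document}
\title{Optimal interpolation of multilinear operators}
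\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We solve the problem of optimal bilinear interpolation in the Lions--Peetre scale. Given two estimates for a bilinear operator between spaces $\overline{X}_{\theta,p}$, $1\le p\le\infty$, with different first indices, we find all estimates of the same kind that follow from them at an intermediate point. The answer is given by a Minkowski combination of two explicit polytopes, and it is sharp already for Lorentz spaces. For operators in any number of variables that satisfy two weighted $L^p$-estimates of H\"older type, we describe all interpolation spaces in terms of $K$-functionals, which gives a multilinear Calder\'on--Mityagin theorem. We also prove the multilinear Arazy--Cwikel property.
\end{abstract}

\maketitle

\section{Introduction}

The theorem of Calder\'on \cite{Cal66} and Mityagin \cite{Mit} says exactly what can be deduced from the boundedness of a linear operator on $L^1$ and $L^\infty$. A function $g$ is the image of $f$ under a contraction of both spaces if and only if
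\[
K(t,g;L^1,L^\infty)\le K(t,f;L^1,L^\infty),\quad t>0
\]
(the notation is explained in Section \ref{Prel}). Thus the interpolation spaces of this couple are its $K$-monotone spaces. Sparr \cite{Sp} proved that, up to a constant, the same is true for all Banach couples of weighted $L^p$-spaces. From this description Arazy and Cwikel \cite{AC} derived the identity
\[
Int(L^p,L^q)=Int(L^1,L^q)\cap Int(L^p,L^\infty),\quad 1\le p<q\le\infty,
\]
for the classes of interpolation spaces. Bykov and Ovchinnikov \cite{BO} obtained, for certain Banach couples $\overline X=(X_0,X_1)$, the formula
\begin{equation}\label{ACgen}
Int(\overline X_{\theta,p},\overline X_{\eta,q})=Int(X_0,\overline X_{\eta,q})\cap Int(\overline X_{\theta,p},X_1),\quad 0<\theta<\eta<1.
\end{equation}
Astashkin and Nilsson \cite{AN}, whose paper is our starting point, showed that \eqref{ACgen} holds for every mutually closed quasi-Banach couple once interpolation spaces are replaced by uniformly $K$-monotone ones (see also \cite{CSZ}).

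For operators between different couples, the definitive results are due to Ovchinnikov \cite{Ov83,Ov88,Ov05}. Let $T:\overline X_{\theta_i,p_i}\to\overline Y_{\eta_i,q_i}$, $i=0,1$, where $\theta_0\ne\theta_1$ and $\eta_0\neq\eta_1$, and let $(\theta,\eta)=(1-\lambda)(\theta_0,\eta_0)+\lambda(\theta_1,\eta_1)$, $0<\lambda<1$. Then $T:\overline X_{\theta,p}\to\overline Y_{\eta,q}$ provided that
\begin{equation}\label{Ovch}
\frac1q\le\frac1p+(1-\lambda)\Big(\frac1{q_0}-\frac1{p_0}\Big)_++\lambda\Big(\frac1{q_1}-\frac1{p_1}\Big)_+,
\end{equation}
and this condition cannot be relaxed. This is the common sharp form of the Riesz--Thorin and Marcinkiewicz theorems.

For multilinear operators, no results of this final kind seem to be known. Attach to a bilinear estimate with second indices $p_1,p_2$ in the domain and $p_3$ in the range the vector $(1/p_1,1/p_2,1-1/p_3)$. Suppose that two estimates, with vectors $\alpha^0$ and $\alpha^1$, are given. Which vectors $\beta$ are then available at an intermediate point? The complex method \cite{Cal64} gives $\beta=(1-\lambda)\alpha^0+\lambda\alpha^1$. The theorem of Lions and Peetre \cite{LP} gives all $\beta$ with $\beta_1+\beta_2+\beta_3\ge2$. Janson \cite{Ja88} (see also \cite{Za}) replaced $2$ by $1$, but his theorem needs estimates on a two-dimensional set of first indices. Astashkin \cite{As92} described the real method functors with a power characteristic function that interpolate bilinear operators. Multilinear theorems for Calder\'on--Lozanovskii spaces were obtained in \cite{As97,GMS}.

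Our main result, Theorem \ref{main}, answers the question completely. We associate with each $\alpha\in[0,1]^3$ the convex hull $P(\alpha)$ of seven explicit points. The estimate with vector $\beta$ follows from the two given ones if and only if $\beta$ dominates a point of
\[
(1-\lambda)P(\alpha^0)+\lambda P(\alpha^1).
\]
The condition is sufficient for all Banach couples and necessary already for Lorentz spaces. For example, two estimates $L^{p_1}\times L^{p_2}\to L^{p_3}$ with $1/p_3=1/p_1+1/p_2$ imply, at the intermediate points, the estimate
\[
L^{p_1,p_3}\times L^{p_2,\infty}\to L^{p_3,p_1}.
\]
With the same second factor, the Lions--Peetre theorem gives only $L^{p_1,1}\times L^{p_2,\infty}\to L^{p_3,\infty}$.

For estimates of H\"older type we go beyond any particular scale. Theorem \ref{CM} describes, in terms of $K$-functionals, all possible values $T(f_1,\dots,f_m)$ of $m$-linear operators that satisfy two weighted estimates of this type. Hence it describes all the corresponding interpolation spaces. It shows that at a given point every such operator agrees with the pointwise product composed with linear operators. Theorem \ref{AC} establishes the Arazy--Cwikel property for multilinear operators on $L^p$-spaces. In contrast to \eqref{ACgen}, the second indices can no longer be chosen freely (Remark \ref{ACfail}).

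The most delicate part is the necessity in Theorem \ref{main}. The diagonal operators which show that \eqref{Ovch} is sharp are not enough here. The extremal operators turn out to be convolutions restricted to random subsets of a cyclic group, and we need Young's inequality on such sets with the exact power for all exponents. This is related to Bourgain's theorem on random $\Lambda(p)$-sets \cite{Bo}, which concerns the case of square summable coefficients.

The paper is organized as follows. Section \ref{Prel} contains definitions and the known facts we use. In Section \ref{Aux} we prove finite-dimensional inequalities for multilinear forms. The main theorems are stated and proved in Section \ref{Main}, and in Section \ref{Appl} we specialize them to Lorentz and Besov spaces.

\section{Preliminaries}\label{Prel}

All spaces are complex and all measures are $\sigma$-finite. We write $A\preceq B$ if $A\le CB$ with $C$ depending only on the fixed parameters, and $A\cong B$ if $A\preceq B\preceq A$. Inequalities between vectors are understood coordinatewise, and $0^0=1$.

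\subsection{Interpolation of Banach couples.}
Our general reference is \cite{BL}. For a Banach couple $\overline X=(X_0,X_1)$ put $\Delta(\overline X)=X_0\cap X_1$, $\Sigma(\overline X)=X_0+X_1$, and
\[
K(t,f;\overline X)=\inf_{f=g+h}(\|g\|_{X_0}+t\|h\|_{X_1}),\qquad J(t,f;\overline X)=\max(\|f\|_{X_0},t\|f\|_{X_1}).
\]
For $0<\theta<1$ and $1\le p\le\infty$, the Lions--Peetre space $\overline X_{\theta,p}$ has the norm
\[
\|f\|_{\theta,p}=\|(2^{-k\theta}K(2^k,f))_{k\in\ZZ}\|_{l^p}.
\]
By the equivalence theorem \cite[Theorem 3.3.1]{BL}, for finite sums of elements $f_k\in\Delta(\overline X)$ we have
\begin{equation}\label{J}
\Big\|\sum_k f_k\Big\|_{\theta,p}\preceq\|(2^{-k\theta}J(2^k,f_k))_k\|_{l^p}.
\end{equation}
Conversely, each $f\in\Delta(\overline X)$ is a \emph{finite} sum for which the reverse inequality holds. Indeed, for $|k|<L$ choose $f=g_k+h_k$ with $\kappa_k:=\|g_k\|_{X_0}+2^k\|h_k\|_{X_1}\le2K(2^k,f)$. Put $g_{-L}=h_L=0$, $g_L=h_{-L}=f$ and $f_k=g_k-g_{k-1}$. Then $J(2^k,f_k)\le2(\kappa_k+\kappa_{k-1})$, and $2^{L\theta}\kappa_{-L}+2^{-L\theta}\kappa_L\to0$ as $L\to\infty$.

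We call $\overline X$ \emph{rich} if there are $e_k\in\Delta(\overline X)$ and linear functionals $e_k^*$ on $\Sigma(\overline X)$, $k\in\ZZ$, such that
\[
e_k^*(e_l)=\delta_{kl},\qquad J(2^k,e_k)\preceq1,\qquad |e_k^*(f)|\preceq K(2^k,f).
\]
The couple $(L^1,L^\infty)$ on $(0,\infty)$ is rich: take $e_k=2^{-k}\chi_{[2^k,2^{k+1})}$ and $e_k^*(f)=\int_{2^k}^{2^{k+1}}f$. Recall that $(L^1,L^\infty)_{1-1/p,q}$ is the Lorentz space $L^{p,q}$.

A \emph{Lebesgue couple with exponents $(p_0,p_1)$} is a couple $(L^{p_0}(w_0),L^{p_1}(w_1))$, where $1\le p_i\le\infty$, the weights are positive, and $\|f\|_{L^p(w)}=\|fw\|_{L^p}$. We use Sparr's theorem in the following form (see also \cite{Cw,Ov05}).

\begin{theorem}[\cite{Sp}]\label{Sparr}
Let $\overline X$ and $\overline Y$ be Lebesgue couples with the same exponents. If $K(t,g;\overline Y)\le K(t,f;\overline X)$ for all $t>0$, then $g=Uf$ for a linear operator $U:\overline X\to\overline Y$ whose norm $\max_i\|U\|_{X_i\to Y_i}$ is bounded by a constant depending only on the exponents.
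\end{theorem}

\subsection{Multilinear operators and their exponents.}
Throughout, $m\ge1$ and $n=m+1$. Let $\cX1,\dots,\cX n$ be Banach couples, $\bt\in(0,1)^n$ and $\bp\in[1,\infty]^n$. An $m$-linear operator $T:\prod_{j\le m}\Delta(\cX j)\to\Sigma(\cX n)$ is \emph{of type $(\bt,\bp)$} if, for some $M$,
\[
\|T(f_1,\dots,f_m)\|_{\theta_n,p_n}\le M\prod_{j\le m}\|f_j\|_{\theta_j,p_j},\qquad f_j\in\Delta(\cX j).
\]
The least such $M$ is denoted by $\|T\|_{\bt,\bp}$. We put
\[
\alpha(\bp)=(1/p_1,\dots,1/p_m,1-1/p_n)\in[0,1]^n.
\]
We call $\bp$ a \emph{H\"older tuple} if $1/p_n=\sum_{j\le m}1/p_j$, that is, if the coordinates of $\alpha(\bp)$ add up to $1$.

For $\alpha\in[0,1]^n$ and $1\le l\le n$ define $\xi^l=\xi^l(\alpha)$ by
\[
\xi^l_l=0,\qquad \xi^l_j=\min(1,\alpha_j+\alpha_l)\quad(j\ne l).
\]
If $n=3$, define also $\zeta^l=\zeta^l(\alpha)$ by
\[
\zeta^l_l=1-\sigma_l,\qquad\zeta^l_j=\sigma_l\quad(j\ne l),\qquad\text{where }\sigma_l=\min\Big(1,\sum_{j\ne l}\alpha_j\Big).
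\]
Let $P(\alpha)$ be the convex hull of $\alpha$, the points $\xi^l$ and, if $n=3$, the points $\zeta^l$. Thus for $n=3$ it is the convex hull of $\alpha$ and
\begin{gather*}
(0,\sigma_3,\sigma_2),\qquad(\sigma_3,0,\sigma_1),\qquad(\sigma_2,\sigma_1,0),\\
(1-\sigma_1,\sigma_1,\sigma_1),\qquad(\sigma_2,1-\sigma_2,\sigma_2),\qquad(\sigma_3,\sigma_3,1-\sigma_3).
\end{gather*}

\subsection{Arrays.}
An \emph{array} is a finitely supported function $b$ on a product $I_1\times\dots\times I_n$ of countable sets. We write $\langle b,F\rangle=\sum_kb(k)F(k)$ and $(\otimes a_j)(k)=\prod_{j\le n}a_j(k_j)$. For $\alpha\in[0,1]^n$ let
\[
\|b\|_\alpha=\sup\{|\langle b,\otimes a_j\rangle|:\ \|a_j\|_{1/\alpha_j}\le1,\ j=1,\dots,n\},
\]
where $\|\cdot\|_p$ is the $l^p$-norm. Note that $\|a\|_{1/\alpha_j}\le1$ means that $|a|\le r^{\alpha_j}$ for some probability vector $r$.

The norm $\|b\|_\alpha$ is nonincreasing in $\alpha$. It is log-convex in $\alpha$ by the multilinear Riesz--Thorin theorem \cite[Section 4.4]{BL}. Moreover, if $\psi_j:I_j\to\ZZ$ and $s\in\ZZ$, then
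\begin{equation}\label{slice}
\|b\chi_E\|_\alpha\le\|b\|_\alpha\quad\text{for }E=\Big\{k:\sum_j\psi_j(k_j)=s\Big\},
\end{equation}
because $\chi_E$ is the mean of $z^{-s}\otimes z^{\psi_j}$ over the circle $|z|=1$.

\section{Auxiliary results}\label{Aux}

We begin with a domination principle. Observe that $b$ is not assumed to be positive.

\begin{lemma}\label{dom}
If $u_j\ge0$ and $|\otimes a_j|\le\otimes u_j$ on $\supp b$, then
\[
|\langle b,\otimes a_j\rangle|\le\|b\|_\alpha\prod_j\|u_j\|_{1/\alpha_j}.
\]
\end{lemma}

\begin{proof}
We may assume that the sets $I_j$ are finite, that $u_j>0$ and, after shrinking $I_j$, that $a_j$ has no zeros. The Cauchy distribution $\gamma$ satisfies $\int t^{\ii s}\,d\gamma(s)=t$ for $0<t\le1$. Taking $t=\otimes(|a_j|/u_j)$, we obtain on $\supp b$
\[
\otimes a_j=\int\otimes\big(u_j\,(|a_j|/u_j)^{\ii s}\sign a_j\big)\,d\gamma(s).
\]
The $j$th factor under the integral has modulus $u_j$, and the result follows.
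\end{proof}

We call a set $E\subset I_1\times\dots\times I_n$ \emph{Latin} if any $n-1$ coordinates of a point of $E$ determine the remaining one.

\begin{proposition}\label{Latin}
If $b$ is supported on a Latin set $E$, then $\|b\|_\beta\le\|b\|_\alpha$ for all $\beta\in P(\alpha)$.
\end{proposition}

\begin{proof}
By log-convexity and symmetry it suffices to treat $\beta=\xi^n$ and, for $n=3$, $\beta=\zeta^3$.

Suppose that $|a_n|\le1$ and $|a_j|\le r_j^{\alpha_j+\alpha_n}$ for $j<n$, where the $r_j$ are probability vectors. Put
\[
r_n(s)=\sum_{k\in E,\ k_n=s}\ \prod_{j<n}r_j(k_j).
\]
Since $E$ is Latin, $\sum_sr_n(s)\le1$. On $E$ we have $|\otimes a_j|\le\otimes r_j^{\alpha_j}$, so $|\langle b,\otimes a_j\rangle|\le\|b\|_\alpha$ by Lemma \ref{dom}. If $\alpha_j+\alpha_n>1$, this applies in particular when $a_j$ is a standard unit vector, and hence to all $a_j$ in the unit ball of $l^1$. Thus $\|b\|_{\xi^n}\le\|b\|_\alpha$.

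Now let $n=3$ and $\sigma=\sigma_3$. For fixed $s$, the matrix $b(\cdot,\cdot,s)$ has at most one nonzero entry in each row and column. Its norm as a form on $l^{1/\alpha_1}\times l^{1/\alpha_2}$ is therefore the $l^{1/(1-\sigma)}$-norm of its entries, and this is at most $\|b\|_\alpha$. H\"older's inequality on $E$ gives
\begin{align*}
|\langle b,\otimes a_j\rangle|&\le\|b(k)a_3(k_3)\|_{l^{1/(1-\sigma)}(E)}\,\|a_1(k_1)a_2(k_2)\|_{l^{1/\sigma}(E)}\\
&\le\|b\|_\alpha\|a_3\|_{1/(1-\sigma)}\|a_1\|_{1/\sigma}\|a_2\|_{1/\sigma}.\qedhere
\end{align*}
\end{proof}

Next we construct the arrays which show that $P(\alpha)$ cannot be enlarged when $n=3$. For $B,D\subset\ZZ_N=\ZZ/N\ZZ$ let
\[
r_{B,D}(a)=|\{(u,w)\in B\times D:\ a+u+w=0\}|.
\]
A \emph{$\delta$-random} subset of $\ZZ_N$ contains each element independently with probability $\delta$. The proof of the following lemma encloses the level sets of $r_{B,D}$ in sets with a short description. Random sampling of characters for such purposes appears in \cite{CLS}, and Alon and Pham \cite{AP} use sparse Fourier approximation to construct small covers of sumsets.

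\begin{lemma}\label{random}
There is an absolute constant $C$ with the following property. For large $N$, with probability at least $1-1/N$, a $\delta$-random set $A$ satisfies
\[
|A\cap\{r_{B,D}\ge\tau\}|\le2\delta\,|\{r_{B,D}\ge\tau/4\}|+C\min(Q_1,Q_2)\log^2N
\]
for all $B,D\subset\ZZ_N$ and $\tau\ge1$, where
\[
Q_1=\frac{|B||D|}{\tau^2},\qquad Q_2=\Big(\frac{|B||D|}{\tau}\Big)^{1/2}+\frac{|B|+|D|}\tau.
\]
\end{lemma}

\begin{proof}
Let $\mathcal G$ consist of the real and imaginary parts of the characters of $\ZZ_N$ and their negatives. For an integer $s\ge1$ let $\mathcal F_s$ be the family of all sets $\{g\ge c\}$, $c\in\RR$, where either $g$ is a sum of $s$ functions from $\mathcal G$, or $g=r_{B',D'}$ with $|B'|,|D'|\le s$. Then
\[
|\mathcal F_s|\le(N+1)\big((4N)^s+(N+1)^{2s}\big)\le N^{5s}.
\]
For a fixed set $F$ we have $\mathbb E\,2^{|A\cap F|}=(1+\delta)^{|F|}\le2^{2\delta|F|}$. By Markov's inequality, with probability at least $1-\sum_sN^{-2s}\ge1-1/N$,
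\[
|A\cap F|\le2\delta|F|+7s\log_2N\quad\text{for all }s\ge1\text{ and }F\in\mathcal F_s.
\]
Let $r=r_{B,D}$. We may assume that $\tau\le|B|\le|D|$, so that $Q_1,Q_2\ge1$. It remains to find, for each $l=1,2$, a number $s\preceq Q_l\log N$ and a set $F\in\mathcal F_s$ with
\begin{equation}\label{sandwich}
\{r\ge\tau\}\subset F\subset\{r\ge\tau/4\}.
\end{equation}

By the Cauchy--Schwarz inequality and Parseval's identity, the moduli of the coefficients of $r$ in its expansion in characters add up to at most $(|B||D|)^{1/2}$. Hence $r=W\,\mathbb Eg$, where $0<W\le2(|B||D|)^{1/2}$ and $g$ is a random element of $\mathcal G$. Let $\tilde r$ be $W$ times the average of $s$ independent copies of $g$. By Hoeffding's inequality, for each $a$,
\[
\mathbb P(|\tilde r(a)-r(a)|>\tau/4)\le2\exp(-s\tau^2/(32W^2)).
\]
So for some $s\preceq Q_1\log N$ there is a realization with $\|\tilde r-r\|_\infty\le\tau/4$. Then $F=\{\tilde r\ge\tau/2\}$ satisfies \eqref{sandwich}.

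For $l=2$ put $\kappa=24\tau^{-1}\log N$. If $\kappa\ge1$, take $F=\{r\ge\tau\}$ and $s=|D|$. Otherwise form $B'\subset B$ and $D'\subset D$ by keeping the elements independently, with probabilities
\[
\kappa_1=\min\big(1,(\kappa|D|/|B|)^{1/2}\big)\quad\text{and}\quad\kappa_2=\kappa/\kappa_1\le1,
\]
respectively. The mean of $|B'|+|D'|$ is at most $2(\kappa|B||D|)^{1/2}+2\kappa|D|\preceq Q_2\log N$. For each $a$, the variable $r_{B',D'}(a)$ is binomial with parameters $r(a)$ and $\kappa$. By Chernoff's bounds, $F=\{r_{B',D'}\ge\kappa\tau/2\}$ violates \eqref{sandwich} with probability at most $Ne^{-\kappa\tau/12}=1/N$. With probability at least $1/2$, the number $|B'|+|D'|$ is at most twice its mean. Hence a suitable realization exists.
\end{proof}

For $\alpha\in[0,1]^3$ put $c_l=1-\sum_{j\ne l}\alpha_j$ and
\begin{equation}\label{nu}
\nu_\alpha(x_1,x_2)=\max\big\{0,\ x_1(1-\alpha_1)+x_2(1-\alpha_2)-\alpha_3,\ x_2c_1,\ x_1c_2,\ (x_1+x_2-1)c_3\big\}.
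\end{equation}

\begin{proposition}\label{Young}
Let $0<x_1,x_2\le1\le x_1+x_2$. For all large $N$ there are sets $A_1,A_2\subset\ZZ_N$ with $\frac12N^{x_j}\le|A_j|\le2N^{x_j}$ such that
\[
E=\{k\in A_1\times A_2\times\ZZ_N:\ k_1+k_2+k_3=0\}
\]
satisfies $\|\chi_E\|_\alpha\le N^{\nu_\alpha(x_1,x_2)+o(1)}$ as $N\to\infty$, for every $\alpha\in[0,1]^3$.
\end{proposition}

\begin{proof}
Let $A_1,A_2$ be independent random sets with densities $\delta_j=N^{x_j-1}$. With probability tending to $1$ they have the required sizes, satisfy the conclusion of Lemma \ref{random}, and
\begin{equation}\label{codeg}
\max r_{A_1,A_2}\le2N^{x_1+x_2-1}+2\log_2N.
\end{equation}
The last bound follows from the exponential moment estimate used above, since $r_{A_1,A_2}(a)$ is binomial with parameters $N$ and $\delta_1\delta_2$. Fix such sets. All these properties persist if some $A_j$ is replaced by $\ZZ_N$ and $x_j$ by $1$. Put $A_3=\ZZ_N$ and $x_3=1$.

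Replacing each $\alpha_j$ by $\max(\alpha_j,\varepsilon)$ changes $\|\chi_E\|_\alpha$ by a factor of at most $N^{3\varepsilon}$ and does not increase $\nu_\alpha$. So we may assume that all $\alpha_j>0$. A function on $A_j$ with $\|a\|_{1/\alpha_j}\le1$ is dominated by a sum of $O(\log N)$ functions $2|B|^{-\alpha_j}\chi_B$, $B\subset A_j$. To see this, use dyadic level sets, and take $B=A_j$ for the values below $1/N$. Thus it suffices to show that
\[
\Phi:=\limsup_{N\to\infty}\ \log_N\max_{\emptyset\ne B_j\subset A_j}\frac{e(B_1,B_2,B_3)}{|B_1|^{\alpha_1}|B_2|^{\alpha_2}|B_3|^{\alpha_3}}\le\nu_\alpha(x_1,x_2),
\]
where $e(B_1,B_2,B_3)$ is the number of points of $E$ in $B_1\times B_2\times B_3$.

Take maximizing triples. Pass to a subsequence which realizes $\Phi$ and along which $\log_N|B_j|\to y_j$ and $\log_Ne(B_1,B_2,B_3)\to t$. Put $d_j=t-y_j$ and $|\alpha|=\alpha_1+\alpha_2+\alpha_3$. Then
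\begin{equation}\label{Phi}
\Phi=t-\sum_j\alpha_jy_j=(1-|\alpha|)t+\sum_j\alpha_jd_j.
\end{equation}
By maximality, every element of $B_j$ occurs in one of the counted points. Since $E$ is Latin and \eqref{codeg} holds, we get
\[
0\le y_j\le x_j,\qquad t\le y_j+y_k\quad(j\ne k),\qquad0\le d_j\le x_1+x_2-x_j.
\]
If $|\alpha|\le1$, then \eqref{Phi} gives $\Phi\le x_1+x_2-\sum_j\alpha_jx_j$, which is the second term in \eqref{nu}. From now on $|\alpha|>1$, and we use induction on the number of indices $j$ with $x_j<1$.

Let $x_1=x_2=1$. Then $E$ and $\nu_\alpha$ are symmetric in the three coordinates, so we may assume that $y_1\le y_2\le y_3$. We have $\Phi\le y_1+y_2-\sum_j\alpha_jy_j$. At the vertices of the simplex $0\le y_1\le y_2\le y_3\le1$ this linear function equals $0$, $-\alpha_3$, $c_1$ and $2-|\alpha|$. None of these exceeds $\nu_\alpha(1,1)$.

Now let $x_j<1$, let $k,l$ be the other two indices, and put $r=r_{B_k,B_l}$. For some dyadic $\tau\ge1$ the set $B_j'=B_j\cap\{\tau\le r<2\tau\}$ accounts for a fraction at least $(1+\log_2N)^{-1}$ of the counted points. By maximality and since $\alpha_j>0$,
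\[
|B_j'|=N^{y_j+o(1)},\qquad\text{and hence}\qquad\tau=N^{d_j+o(1)}.
\]
Apply Lemma \ref{random} to $A_j$, and let $F=\{r\ge\tau/4\}$.

Suppose first that $|B_j'|\le4\delta_j|F|$ for infinitely many $N$. The triple with $F$ in place of $B_j$ contains at least $\tau|F|/4$ solutions of $k_1+k_2+k_3=0$. Its ratio is therefore at least $N^{\Phi+(1-x_j)(1-\alpha_j)+o(1)}$. By the induction hypothesis, applied with $A_j$ replaced by $\ZZ_N$,
\[
\Phi\le\nu_\alpha|_{x_j=1}-(1-x_j)(1-\alpha_j)\le\nu_\alpha(x_1,x_2).
\]
The last inequality holds because each term in \eqref{nu} has slope at most $1-\alpha_j$ in $x_j$.

We may therefore assume that $|B_j'|\le2C\min(Q_1,Q_2)\log^2N$ for all large $N$ and every $j$ with $x_j<1$. The bound by $Q_1$ says that $y_j\le y_k+y_l-2d_j$. Together with \eqref{Phi} and $|\alpha|>1$, this gives
\begin{equation}\label{first}
d_1+d_2+d_3\le t,\qquad\Phi\le c_1d_1+c_2d_2+c_3d_3.
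\end{equation}
The bound by $Q_2$ says that $y_j\le\max\{(y_k+y_l-d_j)/2,\ y_k-d_j,\ y_l-d_j\}$, that is,
\begin{equation}\label{second}
d_k+d_l\le d_j\quad\text{or}\quad d_k=0\quad\text{or}\quad d_l=0.
\end{equation}

Suppose that exactly one of $x_1,x_2$ is less than $1$, say $x_1<1=x_2$. If $c_1\ge0$, then $t\le y_1+\min(y_2,y_3)$ yields $\Phi\le x_1(1-\alpha_1)+c_1$, which is the second term in \eqref{nu}. If $c_1<0$, we use \eqref{first}. It gives $d_2+d_3\le y_1\le x_1$, and so
\[
\Phi\le x_1\max(0,c_2,c_3)\le\nu_\alpha(x_1,1).
\]

Finally, let $x_1,x_2<1$, so that \eqref{second} holds for $j=1,2$. If $d_3>0$, this forces $d_1=d_2=0$, and then $\Phi\le c_3d_3\le\nu_\alpha(x_1,x_2)$ by \eqref{first}. If $d_3=0$, then $t=y_3\le1$. Choose $z_j\in[0,y_j]$, $j=1,2$, with $z_1+z_2=t$. Then
\[
\Phi\le(1-\alpha_1)z_1+(1-\alpha_2)z_2-\alpha_3\min(1,z_1+z_2).
\]
The right-hand side is convex in $(z_1,z_2)$. Its values at the corners of $[0,x_1]\times[0,x_2]$ are the first four terms in \eqref{nu}. This completes the proof.
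\end{proof}

The remaining results of this section concern exponents of H\"older type. Let $I_1,\dots,I_n$ be finite and $I=\prod_jI_j$. A \emph{H\"older system} is a collection of norms $\|u\|_{(j)}=\|uv_j\|_{1/\alpha_j}$ on $\mathbb C^{I_j}$, where $v_j>0$, $\alpha_j\ge0$ and $\sum_j\alpha_j=1$. An array $b$ is \emph{contractive} for the system if $|\langle b,\otimes a_j\rangle|\le\prod_j\|a_j\|_{(j)}$ for all $a_j$. For $F:I\to\mathbb C$ put
\[
\mathcal N(F)=\inf\Big\{\prod_j\|u_j\|_{(j)}:\ u_j\ge0,\ |F|\le\otimes u_j\Big\}.
\]
Equivalently, $\mathcal N(F)$ is the infimum of those $c$ for which $|F|\le\otimes(r_j^{\alpha_j}/v_j)$ with $r_j\ge0$ and $\|r_j\|_1\le c$ for all $j$. Since $\prod r_j^{\alpha_j}+\prod s_j^{\alpha_j}\le\prod(r_j+s_j)^{\alpha_j}$, it follows that $\mathcal N$ is a lattice norm. For two systems with norms $\mathcal N_0$ and $\mathcal N_1$, let $\mathcal N_{0,1}$ be the lattice norm
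\[
\mathcal N_{0,1}(F)=\inf\{\mathcal N_0(F_0)+\mathcal N_1(F_1):\ F_i\ge0,\ |F|\le F_0+F_1\}.
\]

\begin{proposition}\label{support}
Let two H\"older systems be given, and let $F=\otimes a_j$.

(a) If $b$ is contractive for both systems, then $|\langle b,F\rangle|\le C\mathcal N_{0,1}(F)$, where $C$ is an absolute constant.

(b) There is an array $b$ such that $|b|$ is contractive for both systems and $\langle b,F\rangle=\mathcal N_{0,1}(F)$.
\end{proposition}

\begin{proof}
(a) Let $|F|\le F_0+F_1$ and $\varepsilon>0$. Choose $u_{ij}>0$ such that $G_i=\otimes_ju_{ij}\ge2F_i$ and the product of the norms of $u_{i1},\dots,u_{in}$ in the $i$th system is at most $2\mathcal N_i(F_i)+\varepsilon$. We may assume that the $a_j$ have no zeros. Put $s_i=G_i/|F|$, so that $\max(s_0,s_1)\ge1$. With $\omega(s)=\min(1,s^2)$ we have
\[
1=\omega(s_0)+\omega(s_1)-\omega(s_0)\omega(s_1)=s_0\phi_0+s_1\phi_1,\qquad\phi_i=\frac{\omega(s_i)}{s_i}-\frac{\omega(s_0)\omega(s_1)}{s_0+s_1}.
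\]
In the variables $\tau_i=\log s_i$,
\[
\phi_i=e^{-|\tau_i|}-\frac{g(\tau_0)g(\tau_1)}{2\cosh((\tau_0-\tau_1)/2)},\qquad g(\tau)=\min(e^{3\tau/2},e^{-\tau/2}).
\]
The functions $e^{-|\tau|}$, $g(\tau)$ and $1/\cosh(\tau/2)$ belong to $W^{1,2}(\RR)$, so they are Fourier transforms of integrable functions. Hence $\phi_i=\int s_0^{\ii y_0}s_1^{\ii y_1}\,d\gamma_i(y)$ for fixed finite complex measures $\gamma_i$ on $\RR^2$, and
\[
F=\sum_{i=0,1}\int G_i\,s_0^{\ii y_0}s_1^{\ii y_1}\sign F\,d\gamma_i(y).
\]
The $i$th integrand is a tensor product of functions with moduli $u_{ij}$. Therefore $|\langle b,F\rangle|\le\sum_i\|\gamma_i\|(2\mathcal N_i(F_i)+\varepsilon)$, which proves (a).

(b) Let $b$ be a norming functional of $F$ for $\mathcal N_{0,1}$. Since this is a lattice norm, $\langle|b|,|G|\rangle\le\mathcal N_{0,1}(G)\le\mathcal N_i(G)$ for all $G$ and $i=0,1$.
\end{proof}

The next lemma is a finite form of the converse to the multilinear Schur test (see \cite{CK,GT}). We include its proof to cover the extreme exponents.

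\begin{lemma}\label{Schur}
If $b\ge0$ is contractive for a H\"older system, then $b=\omega_1\cdots\omega_n$, where the $\omega_j$ are nonnegative functions on $I$ such that
\[
\|\omega_j(k)u(k_j)\|_{l^{1/\alpha_j}(I)}\le\|u\|_{(j)}\quad\text{for all }u\in\mathbb C^{I_j}.
\]
\end{lemma}

\begin{proof}
Dividing $b$ by $\otimes v_j$, we may assume that $v_j=1$. If some $\alpha_j=1$, take $\omega_j=b$ and let the other factors be $1$. Suppose now that all $\alpha_j<1$. By compactness and homogeneity we may assume that $b>0$ and $\|b\|_\alpha=1$. Choose $u_j\ge0$ of norm one with $\langle b,\otimes u_j\rangle=1$, taking $u_j=1$ if $\alpha_j=0$. For $\alpha_j>0$, the equality case of H\"older's inequality gives
\[
\sum_{k:\,k_j=s}b(k)\prod_{l\ne j}u_l(k_l)=u_j(s)^{1/\alpha_j-1}.
\]
Hence $u_j>0$, and the $j$th marginal of $G=b\cdot\otimes u_l$ is $u_j^{1/\alpha_j}$. The functions $\omega_j(k)=G(k)^{\alpha_j}/u_j(k_j)$ have the required properties.
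\end{proof}

The last lemma is a standard use of Oskolkov's sequences (cf. \cite{Ja81,Ov05}). We denote by $\one$ the constant function $1$.

\begin{lemma}\label{finite}
Let $\overline X$ be a Banach couple, $0\ne f\in\Delta(\overline X)$ and $1\le p_0,p_1\le\infty$. There is a Lebesgue couple $\overline W$ with exponents $(p_0,p_1)$, on a finite set with counting measure, such that
\[
\tfrac12K(t,f;\overline X)\le K(t,\one;\overline W)\le4K(t,f;\overline X),\quad t>0.
\]
\end{lemma}

\begin{proof}
Both $\varphi(t)=K(t,f)$ and $\varphi(t)/t$ are bounded. Choose $t_1$ with $\varphi(t_1)/t_1\ge\frac12\sup_t\varphi(t)/t$. Let $t_{s+1}$ be the least $t$ with $\varphi(t)\ge2\varphi(t_s)$ and $\varphi(t)/t\le\varphi(t_s)/(2t_s)$, if there is one. One of these two inequalities is an equality at $t_{s+1}$. The process stops at a point $t_L$ with $\sup\varphi\le2\varphi(t_L)$. Consequently, the numbers $\varphi(t_s)\min(1,t/t_s)$, $1\le s\le L$, have maximum at least $\varphi(t)/2$ and sum at most $4\varphi(t)$. For the weights $w_0(s)=\varphi(t_s)$ and $w_1(s)=\varphi(t_s)/t_s$, the value $K(t,\one;\overline W)$ lies between this maximum and this sum.
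\end{proof}

\section{Main results}\label{Main}

In the first two theorems we fix $0<\lambda<1$, tuples $\bp^0,\bp^1,\bq\in[1,\infty]^n$, and $\bt^0,\bt^1\in(0,1)^n$ with $\theta^0_j\ne\theta^1_j$ for all $j$. We put
\[
\bt=(1-\lambda)\bt^0+\lambda\bt^1,\qquad\alpha^i=\alpha(\bp^i),\qquad\beta=\alpha(\bq).
\]

\begin{theorem}\label{main}
Let $m=2$. The following conditions are equivalent.

(i) For all Banach couples $\cX j$, every operator of types $(\bt^0,\bp^0)$ and $(\bt^1,\bp^1)$ is of type $(\bt,\bq)$, and $\|T\|_{\bt,\bq}\preceq\max_i\|T\|_{\bt^i,\bp^i}$.

(ii) For some rich couples $\cX j$, for instance for $\cX j=(L^1,L^\infty)$ on $(0,\infty)$, every operator of types $(\bt^0,\bp^0)$ and $(\bt^1,\bp^1)$ is of type $(\bt,\bq)$.

(iii) There are $\beta^0\in P(\alpha^0)$ and $\beta^1\in P(\alpha^1)$ such that $\beta\ge(1-\lambda)\beta^0+\lambda\beta^1$.
\end{theorem}

For a range of exponents that includes all H\"older tuples and the tuple $(2,\dots,2)$, the answer is simpler and holds for any number of variables.

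\begin{theorem}\label{pairs}
Let $m\ge1$, and suppose that $\alpha^i_j+\alpha^i_k\le1$ for $i=0,1$ and all $j\ne k$. Then each of the conditions (i) and (ii) is equivalent to
\begin{equation}\label{paircond}
\beta_j+\beta_k\ge(1-\lambda)(\alpha^0_j+\alpha^0_k)+\lambda(\alpha^1_j+\alpha^1_k),\qquad1\le j<k\le n.
\end{equation}
\end{theorem}

We now turn to arbitrary interpolation spaces. Let $\bp^0,\bp^1$ be H\"older tuples, and let $\cX j=(X^j_0,X^j_1)$ be Lebesgue couples with exponents $(p^0_j,p^1_j)$, $j=1,\dots,n$. For an $m$-linear operator $T:\prod_{j\le m}\Delta(\cX j)\to\Delta(\cX n)$, let $\|T\|$ be the least $M$ such that
\[
\|T(f_1,\dots,f_m)\|_{X^n_i}\le M\prod_{j\le m}\|f_j\|_{X^j_i},\qquad i=0,1.
\]
A \emph{product model} is a collection of couples $\cZ j=(l^{p^0_j}(w^0_j),l^{p^1_j}(w^1_j))$, $j=1,\dots,n$, on one finite set, with $w^i_n=w^i_1\cdots w^i_m$. By H\"older's inequality, the pointwise product has norm at most $1$ on a product model.

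\begin{definition}
Let $f_j\in\Delta(\cX j)$, $j\le m$, and $h\in\Delta(\cX n)$. We write $h\prec(f_1,\dots,f_m)$ if there are a product model and functions $g_1,\dots,g_m$ such that for all $t>0$
\[
K(t,g_j;\cZ j)\le K(t,f_j;\cX j)\quad(j\le m),\qquad K(t,h;\cX n)\le K(t,g_1\cdots g_m;\cZ n).
\]
\end{definition}

For $m=1$ this is, up to a constant, the usual inequality between the $K$-functionals of $h$ and $f_1$. Thus the next result is a multilinear Calder\'on--Mityagin theorem.

\begin{theorem}\label{CM}
There is a constant $C$, depending only on the H\"older tuples $\bp^0$ and $\bp^1$, such that the following holds for all $f_j\in\Delta(\cX j)$ and $h\in\Delta(\cX n)$.

(a) If $h=T(f_1,\dots,f_m)$ with $\|T\|\le1$, then $C^{-1}h\prec(f_1,\dots,f_m)$.

(b) If $h\prec(f_1,\dots,f_m)$, then $h=T(f_1,\dots,f_m)$ with $\|T\|\le C$. One can take
\[
T(a_1,\dots,a_m)=S(U_1a_1\cdots U_ma_m),
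\]
where $(\cZ j)$ is a product model, $U_j:\cX j\to\cZ j$ and $S:\cZ n\to\cX n$ are linear, and $\|S\|\prod_j\|U_j\|\le C$.
\end{theorem}

We say that intermediate quasi-Banach spaces $Y_j$ of the couples $\cX j$ form an \emph{interpolation tuple} if $\|T(f_1,\dots,f_m)\|_{Y_n}\le C\|T\|\prod_j\|f_j\|_{Y_j}$ for some $C$, all $T$ and all $f_j\in\Delta(\cX j)$. The following description is an immediate consequence of Theorem \ref{CM}.

\begin{corollary}
(a) The spaces $Y_1,\dots,Y_n$ form an interpolation tuple if and only if, for some $C$, the relation $h\prec(f_1,\dots,f_m)$ implies $\|h\|_{Y_n}\le C\prod_j\|f_j\|_{Y_j}$.

(b) Let $\mathcal F_1,\dots,\mathcal F_n$ be exact interpolation functors. The spaces $\mathcal F_j(\cX j)$ form an interpolation tuple, uniformly over all Lebesgue couples with the given exponents, if and only if
\[
\|g_1\cdots g_m\|_{\mathcal F_n(\cZ n)}\le C\prod_{j\le m}\|g_j\|_{\mathcal F_j(\cZ j)}
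\]
uniformly over all product models.
\end{corollary}

To state the Arazy--Cwikel property, fix $n$ measure spaces and consider $m$-linear operators defined on integrable simple functions. Let $\mathcal M(\bp,\bq)$ be the set of such operators that have norm at most $1$ both from $\prod_{j\le m}L^{p_j}$ to $L^{p_n}$ and from $\prod_{j\le m}L^{q_j}$ to $L^{q_n}$. Let $Int(\bp,\bq)$ be the class of tuples $(Y_1,\dots,Y_n)$ of quasi-normed function spaces, containing the integrable simple functions, such that the operators in $\mathcal M(\bp,\bq)$ take values in $Y_n$ and are uniformly bounded from $\prod_{j\le m}Y_j$ to $Y_n$.

\begin{theorem}\label{AC}
Let $\bp^0,\bp^1$ be H\"older tuples, and define $\bp^\tau$ by $\alpha(\bp^\tau)=(1-\tau)\alpha(\bp^0)+\tau\alpha(\bp^1)$. Then for all $0<\theta<\eta<1$
\[
Int(\bp^\theta,\bp^\eta)=Int(\bp^0,\bp^\eta)\cap Int(\bp^\theta,\bp^1).
\]
\end{theorem}

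We first reduce Theorems \ref{main} and \ref{pairs} to an inequality for arrays on $\ZZ^n$. Put $v=\bt^1-\bt^0$, so that $0<|v_j|<1$ and $\bt^i-\bt=(i-\lambda)v$. The inequality is
\begin{equation}\label{D}
\|b\|_\beta\preceq\max_{i=0,1}\|b^i\|_{\alpha^i},\qquad\text{where }b^i(k)=2^{(i-\lambda)k\cdot v}\,b(k).
\end{equation}

\begin{lemma}\label{discr}
For every $m$, condition (ii) implies \eqref{D}, and \eqref{D} implies condition (i).
\end{lemma}

\begin{proof}
Replacing $b$ by $2^{k\cdot\bt}b$, we can write \eqref{D} as
\begin{equation}\label{D2}
\|2^{k\cdot\bt}b\|_\beta\preceq\max_i\|2^{k\cdot\bt^i}b\|_{\alpha^i}.
\end{equation}

Assume (ii). The operators of the two given types form a Banach space. The evaluations $T\mapsto T(f_1,\dots,f_m)$ are continuous from this space into $\cX n_{\theta_n,q_n}$, since $\theta_n$ lies strictly between $\theta^0_n$ and $\theta^1_n$. By the uniform boundedness principle, $\|T\|_{\bt,\bq}\preceq\max_i\|T\|_{\bt^i,\bp^i}$. Given $b$, put
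\[
T(f_1,\dots,f_m)=\sum_kb(k)\,e^*_{k_1}(f_1)\cdots e^*_{k_m}(f_m)\,e_{-k_n}.
\]
For a rich couple, the map $f\mapsto(e_k^*(f))_k$ is bounded from $\overline X_{\theta,p}$ to $l^p(2^{-k\theta})$. By \eqref{J}, its right inverse $c\mapsto\sum_kc_ke_k$ is bounded on finite sequences. Therefore $\|T\|_{\bt',\bp}\cong\|2^{k\cdot\bt'}b\|_{\alpha(\bp)}$ for all $\bt'$ and $\bp$, and \eqref{D2} follows.

Conversely, assume \eqref{D2}. Let $\|T\|_{\bt^i,\bp^i}\le1$, $i=0,1$, and $h=T(f_1,\dots,f_m)\neq0$. Write each $f_j$ as a finite sum of nonzero elements $f_{jk}$ so that the numbers $J_{jk}=J(2^k,f_{jk})$ satisfy
\[
\|(2^{-k\theta_j}J_{jk})_k\|_{q_j}\preceq\|f_j\|_{\theta_j,q_j}.
\]
By the Hahn--Banach theorem there are functionals $\phi_k$ on $\Sigma(\cX n)$ with $|\phi_k(\cdot)|\le K(2^{-k},\cdot)$ and $\phi_k(h)=K(2^{-k},h)$. Fix $L$ and put
\[
b(k)=\phi_{k_n}\big(T(f_{1k_1}/J_{1k_1},\dots,f_{mk_m}/J_{mk_m})\big)
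\]
if $|k_n|\le L$ and all the terms $f_{jk_j}$ are present. Put $b(k)=0$ otherwise. By \eqref{J} and H\"older's inequality in $k_n$, we have $\|2^{k\cdot\bt^i}b\|_{\alpha^i}\preceq1$. Hence $\|2^{k\cdot\bt}b\|_\beta\preceq1$. Testing this with $a_j(k)=2^{-k\theta_j}J_{jk}$, $j\le m$, and arbitrary $a_n$, we obtain
\[
\|(2^{k\theta_n}K(2^{-k},h))_{|k|\le L}\|_{q_n}\preceq\prod_{j\le m}\|f_j\|_{\theta_j,q_j}.
\]
It remains to let $L\to\infty$.
\end{proof}

In the next proof we cut $\ZZ^n$ into Latin sets that depend on the test sequences. The preliminary smoothing by a geometric progression is a device also used in \cite{Ov05}.

\begin{proposition}\label{suff}
For every $m$, condition (iii) implies \eqref{D}.
\end{proposition}

\begin{proof}
We may assume that $\beta=(1-\lambda)\beta^0+\lambda\beta^1$ and $\|b^i\|_{\alpha^i}\le1$, $i=0,1$. Let $|a_j|\le r_j^{\beta_j}$, where the $r_j$ are probability vectors on $\ZZ$. Put $\varepsilon=\frac12\min_j|v_j|$ and
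\[
\rho_j(k)=\sum_{l\in\ZZ}2^{-\varepsilon|k-l|}r_j(l).
\]
Then $\rho_j\ge r_j$, $\|\rho_j\|_1\preceq1$, and $\log_2\rho_j$ is Lipschitz with constant $\varepsilon$. Hence the increments of the function
\[
\varphi_j(k)=v_jk+(\beta^1_j-\beta^0_j)\log_2\rho_j(k)
\]
have the sign of $v_j$ and modulus at least $\varepsilon$. It follows that $\psi_j=\lfloor\varphi_j/\varepsilon\rfloor$ is injective. Therefore the sets
\[
E_s=\Big\{k\in\ZZ^n:\ \sum_j\psi_j(k_j)=s\Big\},\qquad s\in\ZZ,
\]
are Latin, and they partition $\ZZ^n$. By Proposition \ref{Latin} and \eqref{slice},
\[
\|b^i\chi_{E_s}\|_{\beta^i}\le\|b^i\chi_{E_s}\|_{\alpha^i}\le1.
\]
Define $a^i_j(k)=2^{(i-\lambda)(\varepsilon\psi_j(k)-v_jk)}a_j(k)$. Since $\beta+(i-\lambda)(\beta^1-\beta^0)=\beta^i$, we have $|a^i_j|\le2^\varepsilon\rho_j^{\beta^i_j}$, and so $\|a^i_j\|_{1/\beta^i_j}\preceq1$. Consequently,
\[
|\langle b\chi_{E_s},\otimes a_j\rangle|=2^{-(i-\lambda)\varepsilon s}\,|\langle b^i\chi_{E_s},\otimes a^i_j\rangle|\preceq2^{-(i-\lambda)\varepsilon s}.
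\]
We use $i=1$ for $s\ge0$ and $i=0$ for $s<0$. Summation over $s$ gives $|\langle b,\otimes a_j\rangle|\preceq1$.
\end{proof}

\begin{lemma}\label{test}
If \eqref{D} holds, then every array $b$ supported on a hyperplane $k_1+\dots+k_n=s$ satisfies
\[
\|b\|_\beta\preceq\|b\|_{\alpha^0}^{1-\lambda}\|b\|_{\alpha^1}^\lambda.
\]
\end{lemma}

\begin{proof}
Let $\tau\in\RR$. Transfer $b$ by the maps $k_j\mapsto\lfloor(k_j+(\tau-s)/n)/v_j\rfloor$. They are injective because $|v_j|<1$, so the new array $\tilde b$ has the same norms as $b$. On its support, $|k\cdot v-\tau|\le n$. By Lemma \ref{dom}, $\|\tilde b^i\|_{\alpha^i}\le2^n2^{(i-\lambda)\tau}\|b\|_{\alpha^i}$. Now apply \eqref{D} to $\tilde b$ with $2^\tau=\|b\|_{\alpha^0}/\|b\|_{\alpha^1}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Clearly, (i) implies (ii). In view of Lemma \ref{discr} and Proposition \ref{suff}, it remains to deduce (iii) from \eqref{D}.

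Suppose that (iii) fails. Separating $\beta$ from the closed convex set $(1-\lambda)P(\alpha^0)+\lambda P(\alpha^1)+\RR^3_+$, we find $x\ge0$ such that
\begin{equation}\label{sep}
x\cdot\beta<(1-\lambda)H_{\alpha^0}(x)+\lambda H_{\alpha^1}(x),\qquad\text{where }H_\alpha(x)=\min_{y\in P(\alpha)}x\cdot y.
\end{equation}
By continuity we may take all $x_j>0$. The definition of $P$ and Lemma \ref{test} are symmetric in the three coordinates, so we may assume that $x_3\ge x_1,x_2$. Normalize $x$ by $\min(x_3,x_1+x_2)=1$. Then $x_1,x_2\le1\le x_1+x_2$, and $x'=(x_1,x_2,1)\le x$.

We claim that for every $\alpha$
\begin{equation}\label{Hnu}
H_\alpha(x)\le x_1+x_2-\nu_\alpha(x_1,x_2).
\end{equation}
By \eqref{nu}, the right-hand side is the least of the five numbers
\begin{gather*}
x_1+x_2,\qquad x_1+x_2(\alpha_2+\alpha_3),\qquad x_2+x_1(\alpha_1+\alpha_3),\\
x'\cdot\alpha,\qquad1+(x_1+x_2-1)(\alpha_1+\alpha_2).
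\end{gather*}
The number $x\cdot\xi^3=x_1\min(1,\alpha_1+\alpha_3)+x_2\min(1,\alpha_2+\alpha_3)$ does not exceed the first three. If $x_1+x_2=1$, it does not exceed the last two either. Otherwise $x=x'$. Then the fourth number is $x\cdot\alpha$, and the fifth is at least $x\cdot\zeta^3$. This proves \eqref{Hnu}.

Take the set $E$ from Proposition \ref{Young}, and identify $\ZZ_N$ with $\{0,\dots,N-1\}$. For some $s\in\{0,N,2N\}$, the part $E'$ of $E$ on which $k_1+k_2+k_3=s$ in $\ZZ$ has at least $|A_1||A_2|/3$ points. Testing on the indicators of $A_1$, $A_2$ and $\ZZ_N$, we get
\[
\|\chi_{E'}\|_\beta\succeq N^{x_1+x_2-x'\cdot\beta}\ge N^{x_1+x_2-x\cdot\beta}.
\]
On the other hand, by \eqref{slice}, Proposition \ref{Young} and \eqref{Hnu},
\[
\|\chi_{E'}\|_{\alpha^i}\le N^{x_1+x_2-H_{\alpha^i}(x)+o(1)},\qquad i=0,1.
\]
In view of \eqref{sep}, these bounds contradict Lemma \ref{test} as $N\to\infty$.
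\end{proof}

\begin{proof}[Proof of Theorem \ref{pairs}]
By Lemma \ref{discr}, we have to show that \eqref{D} is equivalent to \eqref{paircond}.

Fix $j\ne k$. Let $E$ consist of the $N$ points of $\ZZ^n$ with $j$th coordinate $s$, $k$th coordinate $-s$ and all other coordinates zero, $s=1,\dots,N$. Then $\|\chi_E\|_\alpha=N^{(1-\alpha_j-\alpha_k)_+}$ for every $\alpha$. So Lemma \ref{test} shows that \eqref{D} implies \eqref{paircond}.

Conversely, assume \eqref{paircond}, and put $\alpha=(1-\lambda)\alpha^0+\lambda\alpha^1$. If $\beta\ge\alpha$, then (iii) holds with $\beta^i=\alpha^i$. Otherwise $\beta_l=(1-s)\alpha_l$ for some $l$ and some $s\in(0,1]$. Then \eqref{paircond} gives $\beta_j\ge\alpha_j+s\alpha_l$ for $j\ne l$. Hence (iii) holds with $\beta^i=(1-s)\alpha^i+s\xi^l(\alpha^i)$. In both cases Proposition \ref{suff} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{CM}]
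For (b), Theorem \ref{Sparr} provides operators with $U_jf_j=g_j$ and $S(g_1\cdots g_m)=h$.

To prove (a), we may assume that $h\ne0$. Let $\cW1,\dots,\cW n$ be the couples given by Lemma \ref{finite} for $f_1,\dots,f_m,h$, with the same exponents as $\cX1,\dots,\cX n$. Denote their underlying sets by $I_1,\dots,I_n$. By Theorem \ref{Sparr} there are operators $\cW j\to\cX j$ taking $\one$ to $f_j$, $j\le m$, and an operator $\cX n\to\cW n$ taking $h$ to $\one$. Composing them with $T$, we get an $m$-linear operator $T'$ on the couples $\cW j$ with $\|T'\|\preceq1$ and $T'(\one,\dots,\one)=\one$.

Let $\mathcal C\subset\mathbb C^{I_n}$ be the set of all vectors $S(U_1\one\cdots U_m\one)$, where $(\cZ j)$ is a product model and $U_j:\cW j\to\cZ j$, $S:\cZ n\to\cW n$ have norm at most $1$. It suffices to show that $c\one\in\mathcal C$ for some $c\succeq1$. Indeed, the functions $g_j=U_j\one/4$ then show that $2^{-1}4^{-m}c\,h\prec(f_1,\dots,f_m)$.

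The set $\mathcal C$ is absolutely convex. To check convexity, take two models, with operators $U_j',S'$ and $U_j'',S''$, and let $0<s<1$. Multiply their weights $w^i_j$ by $s^{1/p^i_j}$ and $(1-s)^{1/p^i_j}$, respectively, and form the disjoint union. This is a product model because the $\bp^i$ are H\"older tuples. The operators $U_j=(U_j',U_j'')$ and $S(g',g'')=sS'g'+(1-s)S''g''$ have norm at most $1$, and they produce the required convex combination.

For $i=0,1$, the norms of $W^1_i,\dots,W^m_i$ and of the dual of $W^n_i$ form a H\"older system. Let $0\neq z\in\mathbb C^{I_n}$ and $F=\one\otimes\dots\otimes\one\otimes z$. Proposition \ref{support}(a), applied to the array of $T'$, gives
\[
|\langle\one,z\rangle|\preceq\mathcal N_{0,1}(F).
\]
Take $b$ from Proposition \ref{support}(b). Let $|b|=\omega^i_1\cdots\omega^i_n$ be the factorization given by Lemma \ref{Schur} for the $i$th system. On $\supp b$ consider the product model with weights $w^i_j=\omega^i_j$, $j\le m$, and $w^i_n=|b|/\omega^i_n$. Put
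\[
(U_ja)(k)=a(k_j),\qquad(Sg)(s)=\sum_{k:\,k_n=s}b(k)g(k).
\]
Then $\|U_j\|\le1$ by Lemma \ref{Schur}. Also $\|S\|\le1$, since by H\"older's inequality
\[
|\langle Sg,u\rangle|\le\|gw^i_n\|_{p^i_n}\,\|\omega^i_n(k)u(k_n)\|_{1/\alpha^i_n}\le\|g\|_{Z^n_i}\|u\|_{(W^n_i)^*}.
\]
Finally, $\langle S(U_1\one\cdots U_m\one),z\rangle=\langle b,F\rangle=\mathcal N_{0,1}(F)$.

Thus $|\langle\one,z\rangle|\preceq\sup_{y\in\mathcal C}|\langle y,z\rangle|$ for all $z$. By the bipolar theorem, a fixed positive multiple of $\one$ lies in the closure of $\mathcal C$. In finite dimensions this closure is contained in $2\mathcal C$, and the proof is complete.
\end{proof}

\begin{proof}[Proof of Theorem \ref{AC}]
Write $\mathcal M_{\sigma,\tau}=\mathcal M(\bp^\sigma,\bp^\tau)$. By the Riesz--Thorin theorem, $\mathcal M_{0,\eta}$ and $\mathcal M_{\theta,1}$ are contained in $\mathcal M_{\theta,\eta}$. This gives the inclusion $\subset$. For the converse, fix nonzero integrable simple functions $f_j$ and put
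\[
\mathcal O_{\sigma,\tau}=\{T(f_1,\dots,f_m):\ T\in\mathcal M_{\sigma,\tau}\}.
\]
It is enough to prove, with an absolute constant $C$, that
\begin{equation}\label{orbits}
\mathcal O_{\theta,\eta}\subset C(\mathcal O_{0,\eta}+\mathcal O_{\theta,1}).
\end{equation}
(Additivity of orbits is also the route taken in the linear case in \cite{BO,AN}.)

Suppose first that all the measure spaces are finite sets. The norms of $L^{p^\tau_1},\dots,L^{p^\tau_m}$ and of the dual of $L^{p^\tau_n}$ form a H\"older system. Denote its lattice norm by $\mathcal N_\tau$. The sets $\mathcal O_{\sigma,\tau}$ are compact and absolutely convex. By Proposition \ref{support}, the support function of $\mathcal O_{\sigma,\tau}$ at $z$ lies between $\mathcal N_{\sigma,\tau}(F)$ and $C\mathcal N_{\sigma,\tau}(F)$, where $F=f_1\otimes\dots\otimes f_m\otimes z$.

If $|F|\le F_0+F_\eta$ and $|F|\le F_\theta+F_1$ with nonnegative terms, then
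\[
|F|\le F_\eta+F_\theta+F_0^{1-\theta}F_1^\theta.
\]
By H\"older's inequality,
\[
\mathcal N_\theta(F_0^{1-\theta}F_1^\theta)\le\mathcal N_0(F_0)^{1-\theta}\mathcal N_1(F_1)^\theta\le\mathcal N_0(F_0)+\mathcal N_1(F_1).
\]
Hence $\mathcal N_{\theta,\eta}\le\mathcal N_{0,\eta}+\mathcal N_{\theta,1}$, and \eqref{orbits} follows.

Next, allow the $n$th measure space to be countable. Apply the previous case to its finite subsets, and pass to an entrywise convergent subsequence of the resulting operators. By Fatou's lemma the limits satisfy the same estimates, so \eqref{orbits} holds again.

In the general case let $h=T(f_1,\dots,f_m)$, where $T\in\mathcal M_{\theta,\eta}$. If $p^\theta_n=\infty$, all the exponents are infinite and there is nothing to prove. Otherwise the sets $D_s=\{2^s\le|h|<2^{s+1}\}$ have finite measure. Those of positive measure are the points of a countable measure space. Let $(Vg)(s)$ be the mean of $2^sg/h$ over $D_s$, and put $Wc=\sum_sc_s2^{-s}h\chi_{D_s}$. Then $WVh=h$, and $\|V\|\le1$, $\|W\|\le2$ on every $L^p$. For $j\le m$, averaging over the nonzero level sets of $f_j$ is a finite rank contraction of every $L^p$ that fixes $f_j$. Composition with these operators reduces \eqref{orbits} to the case already considered.
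\end{proof}

\begin{remark}\label{ACfail}
For $m\ge2$, the analogue of \eqref{ACgen} with arbitrary second indices is false, even for Lorentz spaces and H\"older tuples. Take four equally spaced points $\bt^0,\dots,\bt^3$ of $(0,1)^n$ on a line along which no coordinate is constant. Assign a H\"older tuple $\bp$ to $\bt^0$ and $\bt^3$, and a different H\"older tuple $\tilde\bp$ to $\bt^1$ and $\bt^2$. At the midpoint consider the estimate with $\beta=\frac14\alpha(\bp)+\frac34\alpha(\tilde\bp)$. By Theorem \ref{pairs}, it follows from the estimates at $\bt^0,\bt^2$, and also from those at $\bt^1,\bt^3$. It follows from those at $\bt^1,\bt^2$ only if all pairwise sums of coordinates of $\alpha(\bp)-\alpha(\tilde\bp)$ are nonnegative. For $n\ge3$ this is impossible, since these coordinates add up to zero and do not all vanish.
\end{remark}

\begin{remark}
By Theorem \ref{main}, the Lions--Peetre condition $\beta_1+\beta_2+\beta_3\ge2$ is optimal exactly when both $\alpha^0$ and $\alpha^1$ satisfy it. Between this case and that of Theorem \ref{pairs}, conditions of a new form appear. For example, if $\bp^0=\bp^1=(5/3,5/3,5/2)$, then (iii) says that $\beta_j+2\beta_k+2\beta_l\ge3$ whenever $\{j,k,l\}=\{1,2,3\}$.
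\end{remark}

\begin{remark}
Theorem \ref{CM} also covers estimates with $1/p^i_n\ge\sum_{j\le m}1/p^i_j$: add one more variable on a one-point measure space. For $m=1$ this gives the form of the extremal operators found in \cite{Ov05}. We do not describe all interpolation spaces for the remaining exponents, and we do not know the analogue of Theorem \ref{main} for $m\ge3$ outside the range of Theorem \ref{pairs}. Endpoint exponents below $1$ are not treated here.
\end{remark}

\section{Some applications}\label{Appl}

\subsection{Lorentz spaces and estimates of H\"older type.}
Let $\bp^0,\bp^1\in(1,\infty)^n$ be H\"older tuples with $p^0_j\ne p^1_j$ for all $j$, and let $1/p_j=(1-\lambda)/p^0_j+\lambda/p^1_j$. Consider $m$-linear operators on $L^1\cap L^\infty$ that are bounded from $\prod_{j\le m}L^{p^i_j}$ to $L^{p^i_n}$, $i=0,1$. By Theorem \ref{pairs}, each of them is bounded from $\prod_{j\le m}L^{p_j,q_j}$ to $L^{p_n,q_n}$, where $1\le q_j\le\infty$, provided that
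\[
\frac1{q_j}+\frac1{q_k}\ge\frac1{p_j}+\frac1{p_k}\quad(j<k\le m),\qquad\frac1{q_j}-\frac1{q_n}\ge\frac1{p_j}-\frac1{p_n}\quad(j\le m).
\]
On $(0,\infty)$ these conditions are also necessary. The choice $q_j=p_j$ is the multilinear Riesz--Thorin theorem. For $m=2$, with $p'$ denoting the conjugate exponent, other admissible choices are
\[
L^{p_1,p_3}\times L^{p_2,\infty}\to L^{p_3,p_1}\qquad\text{and}\qquad L^{p_1,p_2'}\times L^{p_2,p_1'}\to L^{p_3,1}.
\]

\subsection{Bilinear operators on $L^p$.}
Let $1<p_0<p_1<\infty$ and $1/p=(1-\lambda)/p_0+\lambda/p_1$. Consider operators on $(0,\infty)$ that are bounded from $L^{p_i}\times L^{p_i}$ to $L^{p_i}$, $i=0,1$. Here $\alpha^i=(1/p_i,1/p_i,1-1/p_i)$. The sum of the first two coordinates attains its minimum over $P(\alpha^i)$, equal to $\min(1,2/p_i)$, on the whole segment $[\xi^1,\xi^2]$. By Theorem \ref{main}, all such operators are bounded from $L^{p,q_1}\times L^{p,q_2}$ to $L^{p,\infty}$ if and only if
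\[
\frac1{q_1}+\frac1{q_2}\ge(1-\lambda)\min\Big(1,\frac2{p_0}\Big)+\lambda\min\Big(1,\frac2{p_1}\Big).
\]
When $p_0<2<p_1$, the answer depends on the endpoints and not only on $p$.

\subsection{Sobolev and Besov spaces.}
Identify the homogeneous Sobolev space $\dot H^s(\RR^d)$ with $L^2(|y|^s)$ by the Fourier transform. For $L>0$ the couple $(\dot H^{-L},\dot H^L)$ is rich. Indeed, let $e_k$ be a unit vector of $\dot H^{-L}$ with spectrum in $\{2^{-k}\le|y|^{2L}<2^{1-k}\}$, and let $e_k^*$ be the inner product with $e_k$. The Lions--Peetre spaces of this couple are the Besov spaces $\dot B^s_{2,q}$, $|s|<L$, and $\dot B^s_{2,2}=\dot H^s$.

Let $s^0_j\ne s^1_j$ and $s_j=(1-\lambda)s^0_j+\lambda s^1_j$, $j=1,\dots,n$. Theorem \ref{pairs}, with $\bp^0=\bp^1=(2,\dots,2)$, shows that the two estimates
\[
T:\dot H^{s^i_1}\times\dots\times\dot H^{s^i_m}\to\dot H^{s^i_n},\qquad i=0,1,
\]
imply the estimate
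\[
T:\dot B^{s_1}_{2,q_1}\times\dots\times\dot B^{s_m}_{2,q_m}\to\dot B^{s_n}_{2,q_n}
\]
for every $m$-linear $T$ if and only if $q_n\ge\max_{j\le m}q_j$ and $1/q_j+1/q_k\ge1$ for all $j<k\le m$.

\end{document}
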